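\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}

\title{The Existence Threshold for Approximate Strong Equilibria
in Polymatrix Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An $(\alpha,k)$-equilibrium is an outcome in which no coalition of at most $k$
players can raise the payoff of each of its members by more than a factor
$\alpha$. Rahn and Sch\"afer showed that polymatrix coordination games always
have such equilibria if $\alpha\ge2$, and may have none if $k\ge 2$ and $\alpha$
is below the golden ratio. We close this gap for strong equilibria: for every
$\alpha<2$ there is a graph coordination game without an $\alpha$-approximate
strong equilibrium. Coalitions of size $k$ suffice for all $\alpha\le2-3^{1-k}$,
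and deciding existence is NP-complete for every fixed rational $\alpha\in(1,2)$.
For pairs, on the other hand, the factor $2$ is not optimal. We prove that
$(1.933,2)$-equilibria always exist, whereas $(1.933,3)$-equilibria and
$(1.754,2)$-equilibria need not. This holds although $\alpha$-improving
deviations of at most two players can cycle for every $\alpha<2$.
\end{abstract}

\section{Introduction}

We study the stability of coordination on a network when players can deviate in
groups. A \emph{polymatrix coordination game with individual preferences}
(w.i.p.) is played on an undirected graph $G=(N,E)$ whose $n$ nodes are the
players. Player $i$ has a finite strategy set $S_i$ and a preference function
$q^i:S_i\to\mathbb R_{\ge0}$. Each edge $\{i,j\}$ carries a function
$q^{ij}:S_i\times S_j\to\mathbb R_{\ge0}$, whose value is paid to both endpoints.
Under a joint strategy $s$, player $i$ thus receives
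\[
p_i(s):=q^i(s_i)+\sum_{j:\{i,j\}\in E}q^{ij}(s_i,s_j).
\]
In a \emph{graph coordination game} the strategies are called colors and there
are no preferences. An edge pays a fixed weight if its endpoints have the same
color, and nothing otherwise.

Pure Nash equilibria of these games exist, but they can be arbitrarily
inefficient. Rahn and Sch\"afer~\cite{RS} therefore considered
\emph{$(\alpha,k)$-equilibria}, in which no coalition of at most $k$ players can
improve all its members by more than a factor $\alpha$. They bounded the price
of anarchy of these equilibria and asked for which $\alpha$ and $k$ they are
guaranteed to exist.

Let $\alpha_k$ be the infimum of all $\alpha\ge1$ such that every polymatrix
coordination game w.i.p.\ has an $(\alpha,k)$-equilibrium. Let $\alpha_\infty$ be
the corresponding threshold for strong equilibria, where coalitions have
unrestricted size. The results of~\cite{RS} give $\alpha_1=1$ and
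\[
\varphi\le\alpha_2\le\alpha_3\le\dots\le\alpha_\infty\le2,
\]
where $\varphi\approx1.618$ is the golden ratio. That paper also shows that for
$\alpha<2$, improving deviations of $n-1$ players can cycle. A cycle, however,
does not rule out an equilibrium elsewhere in the game.

\paragraph{Our contributions.}
Table~\ref{tab} lists our bounds on the thresholds.

\begin{enumerate}
\item \emph{Existence:} Our main result is that $\alpha_\infty=2$. More
precisely, $\alpha_k>2-3^{1-k}$ for all $k\ge2$. The counterexamples are graph
coordination games with at most two colors per player, on graphs that become
forests when one node is deleted. On forests, graph coordination games have
exact strong equilibria~\cite{RS}.

One might now expect that $\alpha_k=2$ for every $k\ge2$. We disprove this by
showing that $1.754<\alpha_2\le1.933<\alpha_3$. Thus neither end of the interval
$[\varphi,2]$ is the threshold for pairs. In contrast, convergence does not
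depend on $k\ge2$: all sequences of $(\alpha,k)$-improving deviations are finite
in all games if and only if $k=1$ or $\alpha\ge2$.

\item \emph{Inefficiency:} We note that the upper bound $2\alpha(n-1)/(k-1)$
of~\cite{RS} on the price of anarchy is attained. Without preferences, it is
attained up to an additive term of $\alpha/(k-1)$.

\item \emph{Complexity:} For every fixed rational $\alpha\in(1,2)$, it is
NP-complete to decide whether a graph coordination game has an
$\alpha$-approximate strong equilibrium. This was known for
$\alpha=1$~\cite{RS}, and for $\alpha\ge2$ the answer is always yes.
\end{enumerate}

We do not determine $\alpha_k$ exactly for any fixed $k\ge2$. In particular, we
leave open whether $\alpha_k<2$ for fixed $k\ge3$.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Threshold & $\alpha_2$ & $\alpha_3$ & $\alpha_4$ & $\alpha_k$, $k\ge5$
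 & $\alpha_\infty$\\
\hline\hline
Lower bound & $1.754$ & $1.933$ & $1.979$ & $2-3^{1-k}$ & $2$\\
Upper bound & $1.933$ & $2^\dag$ & $2^\dag$ & $2^\dag$ & $2^\dag$\\
\hline
\end{tabular}
\vspace{1mm}
\caption{Existence thresholds. The previous bounds were $\varphi$ and $2$ in every
column. $^\dag$Shown in~\cite{RS}.\label{tab}}
\end{table}

\paragraph{Related work.}
The closest work is that of Rahn and Sch\"afer~\cite{RS}. We know of no later
result that narrows their interval $[\varphi,2]$. Polymatrix coordination games
without preferences, and their exact potential, were studied by Cai and
Daskalakis~\cite{CD}. For graph coordination games with unit weights, Apt et
al.~\cite{Apt} show that exact $2$-equilibria exist while exact $3$-equilibria
need not. Anshelevich and Sekar~\cite{AS} compute $2$-approximate strong
equilibria in a related model, in which every color is available to every player
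and edge weights may be shared unequally.

Kleer and Sch\"afer~\cite{KS} bound the price of anarchy in terms of the
structure of the graph. Aloisio et al.~\cite{AFKV,AFV} study coalitional
equilibria and their inefficiency in more general games, with payoffs from
distant edges and from hyperedges.

\paragraph{Our techniques.}
The lower bound is based on an amplifier. We build a tree in which the color of
the root determines all other colors in any equilibrium. Individual weights
shrink along the tree, but for $\alpha<2$ their total grows. The players far from
the root can therefore outvote the root, and we connect them to it so that they
always oppose its current color. The local step extends the triangle example
of~\cite{RS}, where a player is induced to move by a heavy and a light edge
together. Propagating a signal along decreasing weights is a familiar device for
potential games; see, e.g.,~\cite{SV}.

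The upper bound of $2$ in~\cite{RS} comes from a function that increases under
every improving deviation. Below $2$ no such function exists, even for pairs. We
instead maximize a function of a joint strategy, a matching, and a vector of
aspiration levels that covers the edges, as the payoffs of a stable matching do.

\section{Preliminaries}

We use the terminology of~\cite{RS}. Throughout, $\alpha\ge1$. A \emph{deviation}
of a nonempty coalition $K\subseteq N$ from $s$ is a joint strategy $s'$ that
differs from $s$ exactly on $K$. It is \emph{$(\alpha,k)$-improving} if $|K|\le k$
and $p_i(s')>\alpha p_i(s)$ for all $i\in K$. A joint strategy without such a
deviation is an \emph{$(\alpha,k)$-equilibrium}. For $k=n$ it is an
\emph{$\alpha$-approximate strong equilibrium}, and a \emph{strong equilibrium}
if also $\alpha=1$. If a game has no $(\alpha,k)$-equilibrium, the same is true
for smaller $\alpha$ and for larger $k$. A game has the \emph{$(\alpha,k)$-FIP}
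if it has no infinite sequence of $(\alpha,k)$-improving deviations.

Let $\SW(s):=\sum_i p_i(s)$. The \emph{$(\alpha,k)$-price of anarchy} of a game is
the maximum of $\SW$ divided by the minimum of $\SW$ over the
$(\alpha,k)$-equilibria. We write $q^{ij}(s)$ for $q^{ij}(s_i,s_j)$, and $x^+$ for
$\max\{x,0\}$.

We use the following results of~\cite{RS}, numbered as in the arXiv version.
\begin{itemize}
\item Every polymatrix coordination game w.i.p.\ has the $(\alpha,k)$-FIP if $k=1$
or $\alpha\ge2$ (Theorem~1).
\item Every graph coordination game on a tree has a strong equilibrium
(Theorem~3).
\item For $2\le k\le n$, the $(\alpha,k)$-price of anarchy is at most
$2\alpha(n-1)/(k-1)$ (Theorem~4).
\item In graph coordination games, $(\alpha,k)$-equilibria can be verified in
polynomial time if $k$ is constant or $k=n$ (Theorem~5).
\end{itemize}
One calculation and the proof of Theorem~\ref{thm:fip} are given in the appendix.

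\section{Existence}\label{sec:ex}

We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, and let $\alpha\in(\sqrt2,2)$ satisfy
\begin{equation}\label{eq:cond}
(2-\alpha)\,\alpha^2\,(\alpha^2-1)^{k-1}>\alpha^2-2\alpha+2 .
\end{equation}
Then there is a graph coordination game $\G$ with rational weights that has no
$(\alpha,k)$-equilibrium. Every player of $\G$ has at most two colors, and
deleting one node turns the graph into a forest.
\end{theorem}

\begin{proof}
Choose a rational $\gamma\in(\alpha,2)$ that also satisfies~\eqref{eq:cond}. Put
$b_1:=1$, and for $j\ge1$ let
\begin{equation}\label{eq:b}
b_{j+1}:=\begin{cases}
b_j/\gamma^2&\text{if $k$ divides $j+1$,}\\
b_j/(\gamma^2-1)&\text{otherwise.}
\end{cases}
\end{equation}
Summing a geometric series shows that $\gamma\sum_{j\ge1}b_{j+1}>1$
(Lemma~\ref{lem:series} in the appendix). We can thus fix $L\ge1$ with
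$k\mid L+1$, and then an odd $D\ge1$, such that
\[
\Gamma:=\gamma\sum_{j=1}^{L}b_{j+1}>1\qquad\text{and}\qquad\Gamma^D\ge8 .
\]

\emph{The game.} We create players in generations $0,\dots,D+1$. Each such player
$u$ has a \emph{scale} $g_u>0$ and two colors, an \emph{own} color $c_u$ and an
\emph{inherited} color.
\begin{itemize}
\item Generation $0$ consists of the \emph{root} $r$, with scale $1$, own color
$c_r$ and inherited color $z$.
\item To each player $u$ of generation $t<D$ we attach a path
$P_u=(u_0,u_1,\dots,u_L)$, where $u_0=u$ and $u_1,\dots,u_L$ are new players of
generation $t+1$. For $j\ge1$, the edge $\{u_{j-1},u_j\}$ has weight $b_jg_u$.
Player $u_j$ inherits the color $c_u$, gets a new own color, and has scale
$\gamma b_{j+1}g_u$.
\item To each player $u$ of generation $D$ we attach a single edge $P_u=(u,v)$ of
weight $g_u$. The new player $v$ belongs to generation $D+1$ and is called a
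\emph{voter}. He inherits $c_u$, has own color $z$, and has scale
$g_v=g_u/\gamma$.
\item Each voter $v$ has two more edges, both of weight $g_v/2$. One leads to
the root. The other leads to a new player whose only color is $z$.
\end{itemize}
Deleting $r$ leaves a forest. The scales in generation $t\le D$ sum to
$\Gamma^t$. The endpoints of an edge of $P_u$ have only the color $c_u$ in
common, and the endpoints of all other edges have only $z$ in common. Hence
\begin{equation}\label{eq:own}
\text{a player $v$ who plays his own color has payoff at most $g_v$.}
\end{equation}
Suppose that $s$ is an $(\alpha,k)$-equilibrium. In both claims below, $u$ is any
player of generation at most $D$.

\medskip\noindent\emph{Claim 1.} If $s_u=c_u$ or $p_u(s)\le g_u/\gamma$, then all
players of $P_u$, including $u$, play $c_u$.
\smallskip

Starting at $u$, cut $P_u$ into blocks of $k$ consecutive players. If $u$ has
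generation $D$, let its two-player path be one block. Suppose that some player of
$P_u$ does not play $c_u$, and take the first block that contains such a player.
Let $K$ be the set of all such players in this block, and let $s'$ arise by
switching them to $c_u$. Under $s'$, this block and all earlier blocks play
$c_u$.

If $u\in K$, then $p_u(s')=g_u>\alpha g_u/\gamma\ge\alpha p_u(s)$. Every other
$v\in K$ plays his own color in $s$, so $p_v(s)\le g_v$ by~\eqref{eq:own}. If $v$
is a voter, then $p_v(s')=g_u=\gamma g_v$. Otherwise $v=u_j$ with $1\le j\le L$,
and~\eqref{eq:b} gives
\begin{align*}
p_v(s')&\ge b_jg_u=\gamma^2b_{j+1}g_u=\gamma g_v
 &&\text{if $v$ is last in his block,}\\
p_v(s')&=(b_j+b_{j+1})g_u=\gamma^2b_{j+1}g_u=\gamma g_v
 &&\text{otherwise.}
\end{align*}
So $s'$ is $(\alpha,k)$-improving, a contradiction.

\medskip\noindent\emph{Claim 2.} If $s_u\ne c_u$, then all other players of $P_u$
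play their own colors.
\smallskip

Otherwise, let $v\ne u$ be the first player of $P_u$ who plays $c_u$. If $v$ is a
voter, he has payoff $0$ and can obtain at least $g_v/2$ by switching to $z$,
which is impossible in an equilibrium. If $v=u_j$ is not a voter, then
$p_v(s)\le b_{j+1}g_u=g_v/\gamma$. Claim~1 applied to $v$ then gives $s_v=c_v$,
again a contradiction.

\medskip
By the two claims, if one generation plays own colors throughout, then the next
plays inherited colors throughout, and vice versa. Since $D+1$ is even, there are
two cases. If $s_r=c_r$, then all voters play $z$. The root has payoff at most $1$
and obtains $\Gamma^D/(2\gamma)>2$ by switching to $z$. If $s_r=z$, then no voter
plays $z$. So $p_r(s)=0$, and Claim~1 gives $s_r=c_r$. Both cases are
contradictory.
\qed
\end{proof}

Condition~\eqref{eq:cond} holds for $(\alpha,k)=(1.754,2)$, $(1.933,3)$ and
$(1.979,4)$. As the inequality is strict, $\alpha_k$ exceeds each value of
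$\alpha$ to which the theorem applies. Letting $k$ grow yields our main result.

\begin{corollary}\label{cor:main}
For every $k\ge2$ there is a graph coordination game that has no
$(\alpha,k)$-equilibrium for any $\alpha\le2-3^{1-k}$. Consequently,
$\alpha$-approximate strong equilibria exist in all polymatrix coordination
games w.i.p.\ if and only if $\alpha\ge2$. The same holds for graph coordination
games.
\end{corollary}

\begin{proof}
Let $\delta=3^{1-k}$ and $\alpha=2-\delta\in[5/3,2)$. Then
$\alpha^2-1\ge3(1-4\delta/3)$ and $(k-1)\delta\le1/3$. By Bernoulli's inequality,
the left side of~\eqref{eq:cond} is at least
$\alpha^2(1-\frac43(k-1)\delta)\ge\frac59\alpha^2$. Moreover,
\[
\tfrac59\alpha^2-(\alpha^2-2\alpha+2)=\tfrac29(2\alpha-3)(3-\alpha)>0 .
\]
So Theorem~\ref{thm:lower} applies. Existence for $\alpha\ge2$ follows
from~\cite[Theorem~1]{RS}.
\qed
\end{proof}

We next show that a factor smaller than $2$ suffices against pairs.

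\begin{theorem}\label{thm:pairs}
Every polymatrix coordination game w.i.p.\ has a $(1.933,2)$-equilibrium.
\end{theorem}

\begin{proof}
Let $\alpha=1.933$, $\beta=1.483$ and $\eps=0.2$, and put
\[
\mu:=\eps(\alpha-\beta)=0.09,\qquad
\kappa:=1+\eps\beta=1.2966,\qquad
\theta:=1-2\mu=0.82 .
\]
These constants satisfy
\begin{align}
\theta\alpha&>1.585>\kappa,\label{c1}\\
\kappa\beta(1-1/\alpha)+\theta(\alpha-\beta)&>1.297>\kappa,\label{c2}\\
\kappa(\alpha-1)+\mu&>1.299>\kappa,\label{c3}\\
\kappa\alpha(\beta-1)+\mu&>1.300>\kappa.\label{c4}
\end{align}

By adding edges of payoff zero, we may assume that $G$ is complete. Let
$\hat q_{ij}$ be the largest value of $q^{ij}$. A \emph{cover} is a vector
$\pi\in\mathbb R_{\ge0}^N$ with $\max\{\pi_i,\pi_j\}\ge\hat q_{ij}$ for all
$i\ne j$. A \emph{configuration} $(s,M,\pi)$ consists of a joint strategy, a
matching of $G$ and a cover. Writing $p_i=p_i(s)$, define the \emph{deficit}
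$d_i:=\eps(\pi_i-\beta p_i)^+$ and the \emph{charge}
\[
h_i:=\begin{cases}
d_i+\mu\,(p_i-q^{ij}(s))&\text{if $\{i,j\}\in M$,}\\
\min\{d_i,\mu p_i\}&\text{if $i$ is unmatched.}
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:h}
h_i\ge\min\{d_i,\mu p_i\}\ge0 .
\end{equation}
Let $\Phi(s):=\sum_iq^i(s_i)+\sum_{\{i,j\}\in E}q^{ij}(s)$ be the exact potential
of the game, and let
\[
\Psi(s,M,\pi):=\Phi(s)+(\kappa-1)\sum_{\{i,j\}\in M}q^{ij}(s)-\sum_{i\in N}h_i .
\]
We first bound the effect on $\Psi$ of moving one or two players.

\medskip\noindent\emph{Claim 1.} Let $(s,M,\pi)$ be a configuration, let
$|K|\in\{1,2\}$, and let $s'$ agree with $s$ outside $K$. Write $p'_l=p_l(s')$,
and assume that $\beta p'_l\ge\pi_l$ for all $l\in K$. Put $x:=q^{ij}(s')$ if
$K=\{i,j\}$, and $x:=0$ if $|K|=1$. Then there is a matching $M'$ with
\begin{equation}\label{eq:gain}
\Psi(s',M',\pi)-\Psi(s,M,\pi)\ \ge\ \kappa x+\sum_{l\in K}t_l,
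\end{equation}
where $t_l:=\theta(p'_l-x)-\kappa p_l+h_l$.
\smallskip

Obtain $M'$ from $M$ by deleting the edges that meet $K$ and, if $|K|=2$, adding
the edge $K$. Primes refer to the new configuration. For $v\notin K$, let $a_v$ be
the total payoff under $s$ of the edges between $v$ and $K$ that are not in $M$.
Let $a'_v$ be the total payoff under $s'$ of all edges between $v$ and $K$. We
show that
\begin{equation}\label{eq:out}
h'_v\le h_v+(\kappa-1)a_v+\mu a'_v .
\end{equation}
If $M$ does not match $v$ to a member of $K$, then $v$ stays unmatched or keeps
his matching edge and its payoff. Moreover, $p'_v=p_v-a_v+a'_v$. So
$d'_v\le d_v+\eps\beta a_v$ and $\mu p'_v\le\mu p_v+\mu a'_v$, which
gives~\eqref{eq:out}. If $M$ matches $v$ to $l\in K$, then $v$ becomes unmatched,
and
\[
h'_v\le\mu p'_v\le\mu\,(p_v-q^{vl}(s))+\mu a'_v\le h_v+\mu a'_v .
\]

The terms of $\Phi$ that can change are the preferences of the members of $K$ and
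the edges that meet $K$. Their old values sum to at most $\sum_{l\in K}p_l$. An
old value $y$ is lost from $\Phi$ and costs at most $(\kappa-1)y$ in addition.
This extra cost arises in the sum over $M$ for a matching edge, and
through~\eqref{eq:out} for any other edge. The old values thus cost at most
$\kappa\sum_{l\in K}p_l$ in total.

Among the new values, $x$ contributes $\kappa x$. The others sum to
$A:=\sum_{l\in K}(p'_l-x)$. They add $A$ to $\Phi$ and cost at most $\mu A$
through~\eqref{eq:out}. Finally, $d'_l=0$ for $l\in K$. So the old charges $h_l$
of the members of $K$ are replaced by charges of total at most $\mu A$. Adding up
gives~\eqref{eq:gain}.

\medskip
The function $\Psi$ is non-increasing in $\pi$, and every cover dominates a cover
with entries in the finite set $\{0\}\cup\{\hat q_{ij}:i\ne j\}$. Hence $\Psi$ has
a maximizer $(s,M,\pi)$. We normalize $\pi$ as follows. First replace each $\pi_i$
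by $\max\{\pi_i,\beta p_i\}$, which does not change $\Psi$. Then lower the entries
one after the other, each as far as possible subject to $\pi$ being a cover and
$\pi_i\ge\beta p_i$. The result is still a maximizer, and
\begin{equation}\label{eq:tight}
\text{if $\pi_i>\beta p_i$, then $\beta p_j\le\pi_j<\hat q_{ij}=\pi_i$ for some
$j\ne i$.}
\end{equation}

\medskip\noindent\emph{Claim 2.} We have $\pi_i\le\alpha\beta p_i$ for all $i$.
\smallskip

Suppose that $x:=\pi_i>\alpha\beta p_i$, and take $j$ as in~\eqref{eq:tight}. Let
$i$ and $j$ choose strategies with $q^{ij}(s')=\hat q_{ij}=x$. Both then have
payoff at least $x=\pi_i>\pi_j$, so Claim~1 applies. Since $\pi_i\ge\alpha p_i$,
we have $d_i\ge\mu p_i$, and so $h_i\ge\mu p_i$ by~\eqref{eq:h}. Using
$p_j\le x/\beta$ and~\eqref{c4}, we see that $\Psi$ increases by at least
\[
\kappa x(1-1/\beta)-(\kappa-\mu)p_i
>\bigl(\kappa\alpha(\beta-1)+\mu-\kappa\bigr)p_i\ge0 .
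\]
This contradicts maximality.

\medskip
Now suppose that a coalition $K$ has an $(\alpha,2)$-improving deviation $s'$ from
$s$. By Claim~2, $\beta p'_l>\alpha\beta p_l\ge\pi_l$ for $l\in K$, so Claim~1
applies. It remains to show that the right side of~\eqref{eq:gain} is positive.
For $K=\{i\}$ it is at least
$\theta p'_i-\kappa p_i>(\theta\alpha-\kappa)p_i\ge0$ by~\eqref{c1}.

Let $K=\{i,j\}$. As $\pi$ is a cover, we may assume that $\pi_i\ge x$. From
$p_j<p'_j/\alpha$, $p'_j\ge x$ and~\eqref{c1} we get
\[
t_j>(\theta-\kappa/\alpha)(p'_j-x)-\kappa x/\alpha\ge-\kappa x/\alpha .
\]
For $i$ we use $p'_i-x\ge(\alpha p_i-x)^+$ and~\eqref{eq:h}. This gives
$\kappa x+t_i+t_j>F(x)$, where
\[
F(y):=\kappa(1-1/\alpha)\,y+\theta(\alpha p_i-y)^+
+\min\{\eps(y-\beta p_i)^+,\mu p_i\}-\kappa p_i .
\]
The function $F$ is affine on $[0,\beta p_i]$ and on $[\beta p_i,\alpha p_i]$, and
it is increasing on $[\alpha p_i,\infty)$. Its values at $0$, $\beta p_i$ and
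$\alpha p_i$ are non-negative by \eqref{c1}, \eqref{c2} and~\eqref{c3},
respectively. Thus $F(x)\ge0$, which contradicts maximality. So $s$ is an
$(\alpha,2)$-equilibrium.
\qed
\end{proof}

Improving deviations need not reach the equilibria of Theorem~\ref{thm:pairs}.
The next theorem reduces the coalition size in~\cite[Theorem~2]{RS} from $n-1$
to~$2$.

\begin{theorem}\label{thm:fip}
For every $\alpha<2$, some graph coordination game has a cycle of
$(\alpha,2)$-improving deviations. Hence all polymatrix coordination games
w.i.p.\ have the $(\alpha,k)$-FIP if and only if $k=1$ or $\alpha\ge2$.
\end{theorem}

\section{Inefficiency}

For $k<n$, the bounds of~\cite[Theorem~4]{RS} on the price of anarchy differ by
$2\alpha-1$. Two small examples close this gap with preferences and narrow it
without them. We do not claim the first as new, since games with preferences are
covered by the more general analyses in~\cite{AFKV,AFV}.

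\begin{proposition}
Let $2\le k\le n$. The largest $(\alpha,k)$-price of anarchy of an $n$-player
polymatrix coordination game w.i.p.\ is $\alpha(2n-2)/(k-1)$. Without preferences
it is at least $\alpha(2n-3)/(k-1)$.
\end{proposition}

\begin{proof}
The upper bound is~\cite[Theorem~4]{RS}. In both examples, every player has the
strategies $a$ and $c$. The edges are all pairs that contain a \emph{center}, and
each edge pays $\alpha/(k-1)$ at $(c,c)$. In the first example, player $1$ is the
only center and $q^1(a)=1$. In the second, the centers are $1$ and $2$, and
$q^{12}(a,a)=1$. All other values are $0$.

If everyone plays $a$, each center has payoff $1$. A center who deviates in a
coalition of size at most $k$ gets at most $\alpha$. The members of a deviating
coalition without a center get $0$. So this joint strategy is an
$(\alpha,k)$-equilibrium, with social welfare $1$ in the first example and $2$ in
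the second. If everyone plays $c$, the social welfare is $2\alpha(n-1)/(k-1)$ and
$2\alpha(2n-3)/(k-1)$, respectively.
\qed
\end{proof}

\section{Complexity}

As in the hardness proof of~\cite{RS} for $\alpha=1$, we use a game without an
equilibrium as a gadget that can be stabilized from outside.

\begin{theorem}
Fix a rational $\alpha\in(1,2)$. It is NP-complete to decide whether a graph
coordination game has an $\alpha$-approximate strong equilibrium. The same holds
for $(\alpha,k)$-equilibria, for every fixed $k$ with $\alpha\le2-3^{1-k}$.
\end{theorem}

\begin{proof}
Both problems are in NP by~\cite[Theorem~5]{RS}. Fix $k$ with
$\alpha\le2-3^{1-k}$. Let $\G$ be the game constructed in
Theorem~\ref{thm:lower} for $k$ and the factor $2-3^{1-k}$, and let $W$ be its
total edge weight. The size of $\G$ is constant.

Consider a \textsc{3-Sat} formula with $m$ clauses. For each variable $x$, create
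a player with colors $x$ and $\bar x$. Join him by edges of weight
$W':=mW/(\alpha-1)$ to two new players whose only colors are $x$ and $\bar x$,
respectively. For each clause, create a copy of $\G$ with fresh colors. Add the
literals of the clause to the colors of its root, and join the root to the
players of the corresponding variables by edges of weight $W$. The payoff of a
variable player always lies between $W'$ and $W'+mW=\alpha W'$. So he never takes
part in an $(\alpha,n)$-improving deviation.

Suppose that the formula is satisfiable. Let the variable players play a
satisfying assignment, and let each root play a true literal. Each root then has
his maximum payoff $W$, so he joins no improving deviation. The other players of
each copy gain nothing from their edges to the root, and hence play a game on a
forest. Let them play a strong equilibrium on each of its
trees~\cite[Theorem~3]{RS}. An improving deviation would restrict to an improving
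deviation on one of these trees. So we have an $\alpha$-approximate strong
equilibrium.

Conversely, let $s$ be an $(\alpha,k)$-equilibrium. No root plays a color of his
copy of $\G$, as $s$ would then induce an $(\alpha,k)$-equilibrium of $\G$. No root
has payoff $0$, as the deviation from Claim~1 in the proof of
Theorem~\ref{thm:lower} would then be $(\alpha,k)$-improving. So every root plays
a literal of his clause that is also played by its variable player. The variable
players therefore play a satisfying assignment.
\qed
\end{proof}

\appendix

\section{Missing proofs of Section~\ref{sec:ex}}

\begin{lemma}\label{lem:series}
Let $k\ge2$, and let $\gamma\in(\sqrt2,2)$ satisfy~\eqref{eq:cond} in place of
$\alpha$. Then the sequence~\eqref{eq:b} satisfies
$\gamma\sum_{j\ge1}b_{j+1}>1$.
\end{lemma}

\begin{proof}
Put $\rho:=1/(\gamma^2-1)<1$ and $R:=\rho^{1-k}>1$. We have $b_{j+1}=\rho^j$ for
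$0\le j\le k-2$. Further, $b_k=\rho^{k-2}/\gamma^2$ and $b_{k+1}=\rho b_k$. Since
$1+\rho=\gamma^2\rho$, it follows that $b_k+b_{k+1}=\rho^{k-1}$. Hence
\[
b_2+\dots+b_{k+1}=\rho+\dots+\rho^{k-1}=\frac{1-1/R}{\gamma^2-2}.
\]
As $b_{j+k}=b_j/(\gamma^2R)$ for all $j\ge1$, we obtain
\[
\gamma\sum_{j\ge1}b_{j+1}=\frac{\gamma(R-1)}{(\gamma^2-2)(R-\gamma^{-2})}.
\]
The denominator is positive. The numerator minus the denominator equals
\[
\frac{1+\gamma}{\gamma^2}
\Bigl((2-\gamma)\gamma^2R-(\gamma^2-2\gamma+2)\Bigr),
\]
which is positive by~\eqref{eq:cond}.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:fip}]
Fix $\gamma\in(\alpha,2)$ and $D\ge2$ with $2^{D-1}>2\gamma^{D+2}$. The players
are the integers $0,\dots,2^D-1$ and two further players $y$ and $a$. For
$1\le\ell\le D$, the edges of \emph{level} $\ell$ are the pairs
$\{v,v+2^{\ell-1}\}$ with $2^\ell\mid v$. The only edge of level $D+1$ is
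$\{0,y\}$. Each edge of level $\ell$ has weight $2\gamma^\ell$ and a color that is
available only to its two endpoints. One more color $c$ is available to $y$, to
$a$ and to the odd players. Every odd player is joined to $y$ and to $a$ by edges
of weight~$1$.

Start with the joint strategy in which $y$, $a$ and the odd players play $c$, and
every even player plays the color of his edge of highest level. The odd players
have payoff $2$ and the even players have payoff $0$. Now perform the following
deviations.
\begin{enumerate}
\item For $\ell=1,\dots,D+1$, go through the edges of level $\ell$, which are
disjoint, and let the endpoints of each switch jointly to its color. They obtain
$2\gamma^\ell$ each. Before the switch they had at most $2\gamma^{\ell-1}$. For
$\ell=1$ this holds because no numbered player who has not yet moved has payoff
above $2$. For $\ell\ge2$, each endpoint other than $y$ was playing the color of
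an edge of level $\ell-1$. Player $y$ had payoff $0$, since all odd players had
left $c$.
\item All even players are now back at their initial colors, which belong to
edges of level at least $2$. So the odd players have payoff $0$. One after the
other, they switch to $c$ and obtain payoff $1$.
\item Player $y$ switches to $c$. His payoff rises from $2\gamma^{D+1}$ to
$2^{D-1}>2\gamma^{D+2}$.
\end{enumerate}
Every deviation is $(\alpha,2)$-improving, and we have returned to the initial
joint strategy. The characterization of the FIP now follows
from~\cite[Theorem~1]{RS}.
\qed
\end{proof}

\end{document}
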